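\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\let\Re\undefined
\let\Im\undefined
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Im}{Im}

\title{Spectral varieties and limit shapes of non-unitary free fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We fill a large convex region of $\mathbb Z^D$ with free fermions and evolve them by $e^{tA}$, where $A$ is an arbitrary periodic operator of finite range. This includes imaginary time and non-Hermitian dynamics. We prove that a limit shape forms in every dimension and for any number of bands, and we express the local statistics and the free energy through an extremal function on the spectral variety of $A$. For a domain wall in one dimension the answer reduces to a Dirichlet problem on the spectral curve. For nearest neighbour chains of any period, each spectral gap gives a gas phase.
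\end{abstract}

\section{Introduction}

\subsection{Motivation}
Free fermions that start from a fully packed region and evolve in imaginary time are a basic source of limit shapes. A filled half-line with nearest neighbour hopping gives the Poissonized Plancherel measure, whose local limits are discrete sine processes \cite{ADSV,BOO}. The problem with one band on $\mathbb Z$ is well understood. Hopping of longer range leads to Schur measures with split Fermi seas \cite{BS,Ok,Wal}, and a filled interval leads to the Gross--Witten--Wadia model \cite{PGA}. These results rest on a scalar Wiener--Hopf factorization or on a Vandermonde determinant.

Neither tool is available for several bands or in several dimensions. The variational theory of dimer models \cite{KOS} does not apply either, since the amplitudes take both signs once particles can pass each other \cite{BS}. For two bands and nearest neighbour hopping, a gas region was observed numerically in \cite{ADSV}. That model was recently solved by Jordan, Gangardt and Abanov \cite{JGA} through an exact factorization on an elliptic curve, in parallel with the doubly periodic Aztec diamond \cite{BB,BD}. Domain walls have also been studied in the non-Hermitian Hatano--Nelson chain \cite{SS}. To our knowledge it has remained open whether a limit shape exists for a general band structure, even on $\mathbb Z$, and what it is. In higher dimensions the same is true for a single band, apart from cases that separate into one-dimensional problems.

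In the first part of this paper we solve the problem for all periodic operators of finite range and all convex initial regions, in any dimension (Theorem~\ref{thm:main}). We assume no positivity, self-adjointness or genericity. Bands may cross or coincide, and the symbol may have Jordan blocks. Every Bloch mode turns out to fill a convex set of macroscopic positions, and these sets are read off from one plurisubharmonic function.

The proof uses ideas from the theory of Bergman kernels. For one band, the free energy and the distribution of momenta are covered by weighted pluripotential theory \cite{BBL,BeBo,BBW}, but these quantities do not locate the particles in space. Convex sets defined by normal derivatives of extremal functions go back to Bedford and Taylor \cite{BT}. Huang \cite{Hua} recently showed that they govern the scaling limit of scalar Christoffel--Darboux kernels on symmetric convex bodies. We also use Lubinsky's method of normal families \cite{Lub}, and Berman's device of combining local bounds with a count of dimensions \cite{Ber}.

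The second part concerns a domain wall on $\mathbb Z$. Here we obtain an explicit velocity for every mode and convergence along rays (Theorem~\ref{thm:wall}). For this we split the eigenvalue of $e^{tA}$ into multivalued factors on the spectral curve, as was done in genus one by Kuijlaars and Piorkowski \cite{KP}, see also \cite{JGA}. Those papers restore single-valuedness with theta functions. We only need a factorization up to a fixed scalar polynomial, and this exists for every spectral curve.

\subsection{The model}
Let $D,d\ge1$. We identify $\mathcal H=\ell^2(\mathbb Z^D;\mathbb C^d)$ with $L^2(\mathbb T^D,\mu;\mathbb C^d)$ by
\[
f(z)=\sum_n f_nz^n,\qquad z=e^{ik},\qquad d\mu=\frac{dk}{(2\pi)^D}.
\]
The standard basis is $e_{n,a}=z^ne_a$, and inner products are linear in the first entry. A periodic operator of finite range is multiplication by a $d\times d$ matrix $A(z)$ of Laurent polynomials. \emph{We put no further condition on $A$.}

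Let $\Delta\subset\mathbb R^D$ be a convex body, that is, a compact convex set with non-empty interior. For $t\ge1$ put
\[
\mathcal P_t=\operatorname{span}\{e_{n,a}: n\in t\Delta,\ 1\le a\le d\},\qquad \mathcal V_t=e^{tA}\mathcal P_t,
\]
and let $P_t$ be the orthogonal projection onto $\mathcal V_t$. If all sites in $t\Delta$ are filled and the fermions evolve for time $t$, the resulting state is the Slater determinant of the vectors $e^{tA}e_{n,a}$. After normalization, the particles form the determinantal point process on $\mathbb Z^D\times\{1,\dots,d\}$ with kernel $P_t$. The squared norm of the state is the multilevel block Toeplitz determinant
\[
Z_t=\det\big(\langle e^{tA}e_{n,a},e^{tA}e_{n',a'}\rangle\big)_{n,n'\in t\Delta;\ a,a'\le d}.
\]

For a Hamiltonian $H$, the choice $A=-iH$ is real time evolution, which is non-unitary if $H\ne H^*$. The choice $A=-H$ with $H=H^*$ is imaginary time evolution. Our process is then the central slice of the Euclidean slab of height $2t$ considered in \cite{ADSV,JGA}, and $Z_t$ is the return amplitude. We do not study the other slices, which in general carry no probability measure \cite{BS}.

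\subsection{Overview of the rest of the paper}
\begin{itemize}
\item Section~\ref{sec:results} defines the extremal function and states the results, first for convex regions and then for domain walls.
\item Section~\ref{sec:extremal} analyses the extremal function near the unit torus.
\item Section~\ref{sec:main} proves the limit theorem and its consequences.
\item Section~\ref{sec:wall} contains the proofs that are specific to one dimension.
\end{itemize}

\section{Statement of results}\label{sec:results}

\subsection{The spectral variety and its extremal function}
Let $\delta(z)$ be the discriminant, with respect to $\lambda$, of the monic square-free part of $\det(\lambda-A(z))$. It is a non-zero Laurent polynomial. The set
\[
X=\{p=(z,\lambda)\in(\mathbb C^*)^D\times\mathbb C:\ \det(\lambda-A(z))=0,\ \delta(z)\ne0\}
\]
is a Stein manifold, possibly disconnected. It is an unbranched cover of $\{\delta\ne0\}$ with at most $d$ sheets. We write $\Pi(p)$ for the Riesz projection of $A(z)$ at $\lambda$, and $m(p)$ for its rank.

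Put $y=(\log|z_1|,\dots,\log|z_D|)$ and $\Gamma=\{p\in X:y=0\}$. The points of $\Gamma$ are the Bloch modes. We lift $\mu$ to $\Gamma$. For small $w\in\mathbb C^D$ we denote by $p+w$ the point near $p$ that lies over $ze^{iw}$, so that $y(p+w)=y(p)-\Im w$. For a compact convex set $K$ we write $|K|$ for its volume and $h_K(y)=\sup_{\xi\in K}\xi\cdot y$. In particular $h_\emptyset=-\infty$.

\begin{definition}
Let $\mathcal L$ be the set of plurisubharmonic (psh) functions $V$ on $X$ such that $V\le0$ on $\Gamma$ and $V-\Re\lambda-h_\Delta(y)$ is bounded above. We define $G=\sup_{V\in\mathcal L}V$ and
\begin{equation}\label{eq:hp}
h_p(y)=\limsup_{\zeta\to0,\ \Im\zeta>0}\frac{G(p-\zeta y)}{\Im\zeta},\qquad p\in\Gamma,\ y\in\mathbb R^D.
\end{equation}
\end{definition}

\begin{proposition}\label{prop:K}
For almost every $p\in\Gamma$ there is a unique compact convex set $K(p)\subset\mathbb R^D$, possibly empty, such that $h_p=h_{K(p)}$ almost everywhere.
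\end{proposition}

\subsection{Limit shape, local statistics and free energy}
Let $Q(k,\xi)$ be the orthogonal projection of $\mathbb C^d$ onto
\begin{equation}\label{eq:Q}
\bigoplus\big\{\ran\Pi(p):\ z(p)=e^{ik},\ \xi\in K(p)\big\}.
\end{equation}
Multiplication by $Q(\cdot,\xi)$ is a translation invariant projection on $\mathcal H$, which we denote by $Q^\xi$. Our main result says that it describes the state near the position $t\xi$. Integer parts are taken coordinatewise.

\begin{theorem}\label{thm:main}
For every $A$ and every convex body $\Delta$,
\begin{equation}\label{eq:main}
\lim_{t\to\infty}\int_{\mathbb R^D}\sum_{a=1}^d\big\|(P_t-Q^\xi)\,e_{\lfloor t\xi\rfloor,a}\big\|^2\,d\xi=0 .
\end{equation}
Moreover $\int_\Gamma m(p)|K(p)|\,d\mu=d\,|\Delta|$.
\end{theorem}

\begin{corollary}\label{cor}
The following hold as $t\to\infty$.
\begin{enumerate}
\item[\rm(a)] For bounded continuous $\phi$, the sum $t^{-D}\sum\phi(n/t)$ over all particles $(n,a)$ converges in probability to $\int\phi\varrho\,d\xi$, where
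\[
\varrho(\xi)=\int_\Gamma m(p)\,\mathbf 1_{K(p)}(\xi)\,d\mu(p).
\]
\item[\rm(b)] Each correlation function of the process seen from $\lfloor t\xi\rfloor$ converges, in measure with respect to $\xi$, to that of the determinantal process with kernel $Q^\xi$.
\item[\rm(c)] Let $K_s(p)$ be the set attached to the matrix $sA$ at the point $(z,s\lambda)$. Then
\[
\frac{\log Z_t}{t^{D+1}}\to2\int_0^1\!\!\int_\Gamma m(p)\,\Re\lambda(p)\,|K_s(p)|\,d\mu(p)\,ds .
\]
\end{enumerate}
\end{corollary}

\begin{remark}
For unitary dynamics we have $\Re\lambda=0$ on $\Gamma$, and Lemma~\ref{lem:G} gives $G=\Re\lambda+h_\Delta$. Then $K(p)=\Delta+\nabla_k\Im\lambda(p)$, which is the familiar transport at the group velocity, cf.\ \cite{Eis}. In general the sets $K(p)$ change shape and exchange volume.
\end{remark}

\subsection{Domain walls in one dimension}
Let $D=1$. Adding finitely many points to $X$ gives a compact Riemann surface $\Sigma$, possibly disconnected. Let $u$ be the harmonic function on $\Sigma_+=\{p\in\Sigma:|z|<1\}$ with boundary values $\Re\lambda$, and put
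\begin{equation}\label{eq:v}
g=\Re\lambda-u,\qquad v=\frac{\partial g}{\partial y}\Big|_\Gamma .
\end{equation}
Since $g$ vanishes on $\Gamma$, it extends harmonically across $\Gamma$. Thus the \emph{velocity} $v$ is real analytic, and $\mu(v=\xi)=0$ for all but finitely many $\xi$.

Let $H^2=\ell^2(\mathbb Z_{\ge0};\mathbb C^d)$, and let $P_t^+$ be the orthogonal projection onto $e^{tA}H^2$. Define $Q_+^\xi$ like $Q^\xi$, with the condition $v(p)<\xi$ in place of $\xi\in K(p)$ in \eqref{eq:Q}.

\begin{theorem}\label{thm:wall}
Suppose $\mu(v=\xi)=0$, and let $n_t$ be integers with $n_t/t\to\xi$. Then $z^{-n_t}P_t^+z^{n_t}\to Q_+^\xi$ strongly. In particular, the process with kernel $P_t^+$, seen from $n_t$, converges to the determinantal process with kernel $Q_+^\xi$.
\end{theorem}

For one band, $A=\sum a_jz^j$, we get $v=-2\sum_{j>0}j\Re(a_{-j}e^{-ijk})$, as known from Schur measures. If $A$ is Hermitian on the circle, then $-v$ is the image of the band function $\lambda$ under the Dirichlet-to-Neumann map of $\Sigma_+$. In that case the same function describes long intervals.

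\begin{proposition}\label{prop:long}
Let $A$ be Hermitian on $\mathbb T$, and let $\Delta=[0,\ell]$ with $\ell\ge2\sup v$. Then $K(p)=[v(p),\ell-v(p)]$ and
\begin{equation}\label{eq:energy}
\lim_{t\to\infty}\frac{\log Z_t}{t^2}=2\ell\int_{\mathbb T}\Tr A\,d\mu+\frac1\pi\int_{\Sigma_+}m\,|\nabla u|^2 .
\end{equation}
\end{proposition}

\subsection{Nearest neighbour chains}
Our last result gives the sequence of phases in a periodic chain.

\begin{proposition}\label{prop:jacobi}
Let $A$ be a real symmetric Jacobi matrix of period $d$ with non-zero off-diagonal entries. Write its spectrum $E$ as a union of $N+1$ disjoint intervals, with endpoints $x_1,\dots,x_{2N+2}$, and put $W(\lambda)=\prod_j(\lambda-x_j)^{1/2}\sim\lambda^{N+1}$. Then
\[
v=-\frac{S_1(\lambda)}{d\,S_0(\lambda)},
\]
where $S_0,S_1$ are the real monic polynomials of degrees $N,N+1$ for which $S_0/W$ and $S_1/W$ have integral zero over every gap, and $S_1/W=1+O(\lambda^{-2})$. The function $v$ is strictly decreasing on $E$.
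\end{proposition}

So for $A=-H$ every local limit is a ground state of $H$ at some chemical potential. The chain is empty for $\xi<v(\max E)$ and full for $\xi>v(\min E)$. Each gap $(\alpha,\beta)$ of $E$ gives a non-empty interval $v(\beta)<\xi<v(\alpha)$ on which $Q^\xi_+=\mathbf 1_{[\beta,\infty)}(A)$. This projection has an analytic symbol, so correlations decay exponentially there and we have a gas phase. For the staggered chain, $v$ and \eqref{eq:energy} reduce to the midpoint position and the leading free energy found in \cite[(12), (17)]{JGA}.

\begin{remark}
For other band structures a gap need not produce a gas. The spectrum of $A=\operatorname{diag}(z+z^{-1},\,z+z^{-1}+5)$ has a gap, but $v=-2\cos k$ on both bands.
\end{remark}

\section{Proof of Proposition \ref{prop:K}}\label{sec:extremal}

\subsection{Preliminaries}
The letters $c,C$ denote positive constants that do not depend on $t$ unless this is indicated. The matrix $A$, its eigenvalues, $\delta$ and the derivatives $z_j\partial_j\delta$ are all bounded by $Ce^{C|y|}$. We can therefore fix a function
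\[
\rho(p)=c\,|\delta(z)|\,e^{-C|y|}\le\tfrac12
\]
with two properties. First, $|\delta(ze^{iw})|\ge|\delta(z)|/2$ for $|w|\le4\rho(p)$, so that $p+w$ is defined for such $w$. Second, all eigenvalues of $A(z)$ different from $\lambda$ are at distance at least $2\rho(p)$ from $\lambda$.

Integrating the resolvent over the circle of radius $\rho(p)$ around $\lambda$ and using Cramer's rule, we find $\|\Pi\|\le C|\delta|^{-d}e^{C|y|}$. Since $(A-\lambda)^d\Pi=0$, it follows that
\begin{equation}\label{eq:Pi}
\big\|\delta(z)^d\,e^{s(A(z)-\lambda)}\Pi(p)\big\|\le C(1+|s|)^de^{C|y|},\qquad p\in X,\ s\in\mathbb R .
\end{equation}

\begin{lemma}\label{lem:G}
Let $C_0=\sup_\Gamma|\Re\lambda|$. Then $G\in\mathcal L$, $|G-\Re\lambda-h_\Delta(y)|\le C_0$, and
\begin{equation}\label{eq:lip}
G(p-iy)\le C|y|/\rho(p),\qquad p\in\Gamma,\ |y|<2\rho(p).
\end{equation}
\end{lemma}

\begin{proof}
The function $\Re\lambda+h_\Delta(y)-C_0$ belongs to $\mathcal L$, which gives the lower bound.

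Let $V\in\mathcal L$, and let $\widetilde V(z)$ be the maximum of $V-\Re\lambda$ over the points above $z$. It is psh on $\{\delta\ne0\}$. For $e^{ik+y}$ in this set, consider
\[
\zeta\mapsto\widetilde V(e^{i(k-\zeta y)})-h_\Delta(y)\Im\zeta .
\]
Outside a discrete set this function is subharmonic, bounded above in the upper half-plane, and at most $C_0$ on $\mathbb R$. By the extended maximum principle \cite[Theorem 3.6.9]{Ran} it is at most $C_0$ at $\zeta=i$. Hence $V\le\Re\lambda+h_\Delta+C_0$.

For $p\in\Gamma$ and a unit vector $\nu\in\mathbb R^D$, the function $V(p-\zeta\nu)$ is therefore at most $C$ on the upper half-disc of radius $2\rho(p)$. It is at most $0$ on the diameter. The harmonic measure of the semicircle at $i|y|$ is at most $|y|/\rho(p)$, so $V$ satisfies \eqref{eq:lip}.

Both upper bounds are continuous and independent of $V$. They pass to the upper semicontinuous regularization of $G$, which thus lies in $\mathcal L$ and equals $G$.
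\end{proof}

\subsection{Blow-up of the extremal function}
We use two standard facts \cite[Theorems 3.2.12, 3.2.13]{Hor}. A sequence of subharmonic or psh functions on a domain that is locally bounded above has a subsequence that converges in $L^1_{loc}$ to a function of the same kind, or else locally uniformly to $-\infty$. Furthermore, a strict continuous upper bound for the limit on a compact set eventually holds for the subsequence (Hartogs' lemma).

For $p\in\Gamma$ put $G_{t,p}(w)=t\,G(p+w/t)$. The next lemma contains Proposition~\ref{prop:K}.

\begin{lemma}\label{lem:blow}
Every sequence $t\to\infty$ has a subsequence along which the following holds for almost all $p\in\Gamma$. There is a unique compact convex set $K(p)$ with $h_p=h_{K(p)}$ almost everywhere, and
\begin{equation}\label{eq:blow}
G_{t,p}(w)\to h_{K(p)}(-\Im w)\qquad\text{for almost all }w\in\mathbb C^D.
\end{equation}
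If $K(p)\neq\emptyset$, the convergence also holds in $L^1_{loc}$.
\end{lemma}

\begin{proof}
\emph{Step 1: complex lines.} Fix $p$ and $y$, and put $\gamma_t(\zeta)=tG(p-\zeta y/t)$ for $\Im\zeta>0$. Let $\kappa(r)$ be the supremum of $G(p-\zeta y)/\Im\zeta$ over the upper half-disc of radius $r$. By \eqref{eq:lip} it is less than $+\infty$ for small $r$. It decreases to $\kappa=h_p(y)$ as $r\downarrow 0$, and
\[
\gamma_t(\zeta)\le\kappa(R/t)\Im\zeta,\qquad|\zeta|<R .
\]
If $\kappa=-\infty$, then $\gamma_t\to-\infty$ locally uniformly. Otherwise we claim that $\gamma_t\to\kappa\Im\zeta$ in $L^1_{loc}$.

Suppose not. Then a subsequence has a different limit, possibly $-\infty$. This limit is at most $\kappa\Im\zeta$, and by the maximum principle the inequality is strict everywhere. By Hartogs' lemma there is $\epsilon>0$ such that, far along the subsequence, $\gamma_t-\kappa(2/t)\Im\zeta\le-\epsilon$ on the arc $\{|\zeta|=1,\ \Im\zeta\ge\frac12\}$. The left-hand side is non-positive on the half-disc of radius $2$. The harmonic measure of the arc in the unit half-disc is at least $c\Im\zeta$ for $|\zeta|<\frac12$. Therefore $\kappa(\frac1{2t})\le\kappa(\frac2t)-c\epsilon$. This is impossible, as both values of $\kappa(\cdot)$ tend to $\kappa$.

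\emph{Step 2: averaging.} The functions $F_t(p,y)=\exp G_{t,p}(-iy)$ and $F(p,y)=\exp h_p(y)$ are bounded on compact subsets of $\Gamma\times\mathbb R^D$, uniformly for large $t$. Note that $h_p(by)=b\,h_p(y)$ for $b>0$. With $\zeta=a+ib$, Step 1 gives for all $(p,y)$
\[
\int_0^1\!\!\int_1^2\big|F_t(p-ay/t,by)-F(p,by)\big|\,db\,da\to0 .
\]
In particular $F$ is measurable. Integrate this over a compact set of $(p,y)$. Translation in $p$ is continuous in $L^1_{loc}$, so we may replace $F(p,by)$ by $F(p-ay/t,by)$. A change of variables then shows that $F_t\to F$ in $L^1_{loc}(\Gamma\times\mathbb R^D)$.

Using the continuity of translations again, we get $F_t(p+x/t,y)\to F(p,y)$ in $L^1_{loc}$ of the variables $(p,x,y)$. Along a subsequence the convergence holds almost everywhere. Thus for almost all $p$ we have $G_{t,p}(w)\to h_p(-\Im w)$ for almost all $w$.

\emph{Step 3: convexity.} Fix such a $p$. If $h_p=-\infty$ almost everywhere, take $K(p)=\emptyset$. Otherwise no subsequence of $G_{t,p}$ tends to $-\infty$, so $G_{t,p}$ converges in $L^1_{loc}$ to a psh function that equals $h_p(-\Im w)$ almost everywhere. It does not depend on $\Re w$, hence it is a finite convex function of $\Im w$. It is also positively homogeneous. So it has the form $h_{K(p)}(-\Im w)$ for a unique compact convex set $K(p)$.
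\end{proof}

We have $K(p)=\{\xi:\xi\cdot y\le h_p(y)\text{ for almost all }y\}$. Hence $Q(k,\xi)$ is measurable. Also $K(p)$ increases with $\Delta$, because $G$ does.

\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor}}\label{sec:main}

\subsection{Rescaling}
Fix a convex body $\Delta'$ in the interior of $\Delta$, and write $G',K',Q'$ for the objects attached to it. Fix a sequence $t\to\infty$ along which Lemma~\ref{lem:blow} holds for both bodies. We call $k$ \emph{good} if $\delta(e^{ik})\neq0$ and the conclusions of that lemma hold for $G$ and $G'$ at all points over $e^{ik}$. Almost all $k$ are good.

For good $k$, define an isometry $J_t:\mathcal H\to L^2(\mathbb R^D;\mathbb C^d)$ and a rescaled function $f^{(t)}$ by
\[
(J_tf)(\xi)=t^{D/2}e^{in\cdot k}f_n\quad\text{with } n=\lfloor t\xi\rfloor,\qquad f^{(t)}(w)=t^{-D/2}f(e^{i(k+w/t)}).
\]
With $\widehat\varphi(w)=\int\varphi(\xi)e^{i\xi\cdot w}d\xi$ we have
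\begin{equation}\label{eq:FT}
\widehat{J_tf}(w)=f^{(t)}(w)\int_{[0,1]^D}e^{i\xi\cdot w/t}\,d\xi .
\end{equation}
Let $\mathcal E$ be the space of $\varphi\in L^2(\mathbb R^D;\mathbb C^d)$ with $\varphi(\xi)\in\ran Q(k,\xi)$ almost everywhere. Equivalently, $\Pi(p)\varphi$ vanishes outside $K(p)$ for each $p$ over $e^{ik}$. Define $\mathcal E'$ in the same way. We will show that, in the limit, $J_t\mathcal V_t$ lies between $\mathcal E'$ and $\mathcal E$.

\subsection{Auxiliary lemmas}

\begin{lemma}\label{lem:nik}
For $f\in\mathcal V_t$ we have $\sup_{\mathbb T^D}|f|\le Ct^{D/2}\|f\|$.
\end{lemma}

\begin{proof}
By Cauchy--Schwarz such a bound holds for Laurent polynomials with $O(t^D)$ terms. Let $f=e^{tA}s$ with $s\in\mathcal P_t$, and let $\alpha=1+\sup_{\mathbb T^D}\|A\|$, so that $\|s\|\le e^{\alpha t}\|f\|$. For $C$ large, the Taylor series of $e^{tA}$ truncated after $Ct$ terms has a remainder of norm at most $e^{-\alpha t}$ on $\mathbb T^D$. This gives $f=f_1+f_2$, where $\|f_2\|\le\|f\|$ and $\sup|f_2|\le Ct^{D/2}\|f\|$, while $f_1$ has $O(t^D)$ terms and $\|f_1\|\le2\|f\|$.
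\end{proof}

\begin{lemma}\label{lem:upper}
Let $k$ be good and $f_t\in\mathcal V_t$. If $J_tf_t\to\varphi$ weakly along a subsequence, then $\varphi\in\mathcal E$, and $f_t^{(t)}(0)\to\int\varphi\,d\xi$ along that subsequence.
\end{lemma}

\begin{proof}
We may assume $\|f_t\|\le1$. The function $F=t^{-D/2}\delta^d\,\Pi f_t$ is holomorphic on $X$. By \eqref{eq:Pi} and Lemma~\ref{lem:nik} we have $|F|\le C_1$ on $\Gamma$. Since $e^{-tA}f_t\in\mathcal P_t$, the bound \eqref{eq:Pi} also gives
\[
\log|F|\le t\Re\lambda+t\,h_\Delta(y)+C_2|y|+C_t\qquad\text{on }X .
\]
Take a ball of centre $\xi_0$ and radius $r$ inside $\Delta$. Put $V_0=\Re\lambda+\xi_0\cdot y-C_0$ and $L=C_2/r$. As $\xi_0\cdot y\le h_\Delta(y)-r|y|$, we have
\[
\frac{\log|F/C_1|+LV_0}{t+L}\in\mathcal L,\qquad\text{and so}\qquad|F|\le C_1e^{tG+L(G-V_0)} .
\]
For $p$ over $e^{ik}$ and $|w|\le t\rho(p)$ this yields
\[
\big|\Pi(p+w/t)f_t^{(t)}(w)\big|\le C_p\,e^{G_{t,p}(w)} .
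\]

By \eqref{eq:lip} and Montel's theorem, along a further subsequence the functions on the left converge locally uniformly to entire functions $F_p$. By \eqref{eq:blow}, $|F_p(w)|\le C_p\exp h_{K(p)}(-\Im w)$. Summing over $p$ shows that $f_t^{(t)}\to\sum_pF_p$ locally uniformly, and by \eqref{eq:FT} this sum equals $\widehat\varphi$ on $\mathbb R^D$. Hence $F_p=\Pi(p)\widehat\varphi$. The Paley--Wiener theorem shows that $\Pi(p)\varphi$ vanishes outside $K(p)$. Finally $f_t^{(t)}(0)\to\widehat\varphi(0)$, and this limit does not depend on the further subsequence.
\end{proof}

For the opposite inclusion we use two known theorems.
\begin{itemize}
\item[(H)] \emph{H\"ormander's estimate} \cite[Corollary 5.3]{Dem}. Let $X$ be a Stein manifold with a nowhere vanishing holomorphic form of top degree, and let $dV$ be the associated volume form. Let $\Psi=\Psi_0+\psi$, where $\Psi_0$ is psh and locally bounded, and $\psi$ is smooth and strictly psh. For $a\in C_c^\infty(X)$ there is a holomorphic function $b$ with
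\[
\int_X|a-b|^2e^{-2\Psi}dV\le C\int_X|\bar\partial a|^2_{i\partial\bar\partial\psi}\,e^{-2\Psi}dV,
\]
where $C$ is an absolute constant.
\item[(DK)] \emph{Demailly--Koll\'ar} \cite[Theorem 0.2]{DK}. If psh functions $V_j$ converge in $L^1_{loc}$ to a locally bounded psh function $V$, then $e^{-2V_j}\to e^{-2V}$ in $L^1_{loc}$.
\end{itemize}

\begin{lemma}\label{lem:lower}
Let $k$ be good. Then $\dist(\varphi,J_t\mathcal V_t)\to0$ for every $\varphi\in\mathcal E'$.
\end{lemma}

\begin{proof}
The boundary of a convex set is a null set. By linearity and density we may therefore take $\varphi=\phi\,e$, where $p$ lies over $e^{ik}$, $e\in\ran\Pi(p)$, and $\phi$ is a smooth scalar function supported in the interior of $K'(p)$. Then for every $j$
\begin{equation}\label{eq:PW}
|\widehat\phi(w)|\le C_j(1+|w|)^{-j}\exp h_{K'(p)}(-\Im w).
\end{equation}
We fix $R\ge1$ and take $t$ large. Constants are independent of $R$, and $\epsilon_R$ denotes quantities independent of $t$ that tend to $0$ as $R\to\infty$.

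\emph{Step 1: a holomorphic function on $X$.} Choose $\eta>0$ with $h_{\Delta'}(y)+2\eta|y|\le h_\Delta(y)$, and put
\[
\psi=\eta\sqrt{1+t^2|y|^2},\qquad\Psi=tG'+\psi .
\]
Let $dV$ be Lebesgue measure in the coordinates $w$ of the charts $w\mapsto p'+w/t$. It is a constant multiple of the volume form of $\bigwedge_j dz_j/z_j$. Let $0\le\theta\le1$ be smooth, equal to $1$ on $|w|\le1$ and supported in $|w|\le2$. Define $a(p+w/t)=\theta(w/R)\widehat\phi(w)$, and $a=0$ elsewhere on $X$.

On the support of $a$, the complex Hessian of $\psi$ in the variable $w$ is at least $cR^{-3}$. By (H) there is a holomorphic $b$ on $X$ with
\begin{equation}\label{eq:L2}
\int_X|a-b|^2e^{-2\Psi}dV\le CR^3\int_{R\le|w|\le2R}|\widehat\phi|^2e^{-2G'_{t,p}}\,dV\le\epsilon_R .
\end{equation}
The last inequality holds for large $t$ by Lemma~\ref{lem:blow}, (DK) and \eqref{eq:PW}. We define
\begin{equation}\label{eq:f}
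f(z)=t^{D/2}\Big(\frac{\delta(z)}{\delta(e^{ik})}\Big)^{D+d}\sum_{p'\text{ over }z}b(p')\,\Pi(p')e .
\end{equation}

\emph{Step 2: $f$ belongs to $\mathcal V_t$.} We have $\int|b|^2e^{-2\Psi}dV<\infty$, and by Lemma~\ref{lem:G}
\[
\Psi\le t\big(\Re\lambda+h_\Delta(y)-\eta|y|\big)+C_t .
\]
The mean value inequality on $\{p'+w:|w|\le\rho(p')\}$ gives
\[
|be^{-t\lambda}|(p')\le C_{t,R}\,\rho(p')^{-D}e^{t(h_\Delta(y)-\eta|y|)} .
\]
Together with \eqref{eq:Pi} this shows that $s=e^{-tA}f$ satisfies
\[
|s(z)|\le C_{t,R}\,e^{th_\Delta(y)-(\eta t-C)|y|} .
\]
So $s$ extends holomorphically across $\{\delta=0\}$. For $t\ge C/\eta$ its Laurent coefficients obey $|s_n|\le C_{t,R}\,e^{th_\Delta(y)-n\cdot y}$ for all $y$. Hence $s_n=0$ unless $n\in t\Delta$, and $f\in\mathcal V_t$.

\emph{Step 3: restriction to the torus.} Let $\Gamma_R$ be the set of points $p+w/t$ with $w$ real and $|w|\le3R$. Put $b_0=\widehat\phi(w)$ on $\Gamma_R$ and $b_0=0$ on $\Gamma\setminus\Gamma_R$. For $p'\in\Gamma$ let
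\[
B(p')=\{p'+w/t:|w|\le\rho(p')/2\}.
\]
By \eqref{eq:lip} we have $\Psi\le C$ on $B(p')$, uniformly in $p'$.

If $p'\notin\Gamma_R$, then $a=0$ on $B(p')$, and we apply the mean value inequality to $b$. If $p'\in\Gamma_R$, we apply it to $b-\widehat\phi$. Here $a-\widehat\phi$ vanishes for $|w|\le R$ and is bounded by $|\widehat\phi|$. In both cases
\[
\rho(p')^{2D}|b-b_0|^2(p')\le C\int_{B(p')}\big(|a-b|^2e^{-2\Psi}+|\widehat\phi|^2\mathbf 1_Y\big)\,dV,
\]
where $Y=\{p+w/t:R\le|w|\le4R,\ |\Im w|\le1\}$. A given point lies in $B(p')$ only for $p'$ in a set of measure at most $Ct^{-D}$. Integrating over $p'$ and using \eqref{eq:PW} and \eqref{eq:L2}, we obtain
\[
t^D\int_\Gamma\rho^{2D}|b-b_0|^2\,d\mu\le\epsilon_R .
\]
Let $f_0\in\mathcal H$ be given by \eqref{eq:f} with $b_0$ in place of $b$. On $\Gamma$ we have $\|\delta^{D+d}\Pi\|\le C\rho^D$, and therefore $\|f-f_0\|\le\epsilon_R$.

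\emph{Step 4: conclusion.} On the period cell $[-\pi t,\pi t]^D$ we have
\[
f_0^{(t)}(w)=\widehat\phi(w)\mathbf 1_{|w|\le3R}\,(e+o(1))
\]
uniformly as $t\to\infty$. Let $\phi_R$ be the inverse Fourier transform of $\widehat\phi\,\mathbf 1_{|w|\le3R}$. The integral formula for the coefficients of $f_0$ shows that $J_tf_0\to\phi_Re$ pointwise. The norms converge by Plancherel's theorem, so the convergence holds in $L^2$. Thus $\limsup_t\|J_tf-\phi e\|\le\epsilon_R+\|(\phi_R-\phi)e\|$, and we let $R\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\begin{proof}
Define matrices $\sigma_t(k,\xi)$ by
\[
\sigma_t(k,\xi)e_a=e^{-in\cdot k}(P_te_{n,a})(e^{ik}),\qquad n=\lfloor t\xi\rfloor .
\]
We give matrices the Hilbert--Schmidt norm. Then \eqref{eq:main} states that $\sigma_t\to Q$ in $L^2(d\mu\,d\xi)$. We know that
\begin{equation}\label{eq:mass}
\iint\|\sigma_t\|^2\,d\mu\,d\xi=t^{-D}\Tr P_t\to d\,|\Delta| .
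\end{equation}

Fix a good $k$ and a unit vector $e\in\mathbb C^d$. Let $r_t\in\mathcal V_t$ be determined by $\langle f,r_t\rangle=\langle f^{(t)}(0),e\rangle$ for all $f\in\mathcal V_t$. By Lemma~\ref{lem:nik}, $\|r_t\|\le C$ uniformly in $k$. Taking $f=P_te_{n,a}$ shows that
\[
J_tr_t=\sigma_t(k,\cdot)^*e .
\]
Put $\varphi=Q(k,\cdot)e\in\mathcal E$ and $\varphi'=Q'(k,\cdot)e\in\mathcal E'$. Suppose that $J_tr_t\to r$ weakly along a subsequence. By Lemma~\ref{lem:upper} we have $r\in\mathcal E$ and
\[
\|r_t\|^2=\langle r_t^{(t)}(0),e\rangle\to\Big\langle\int r\,d\xi,\,e\Big\rangle=\langle r,\varphi\rangle=:\alpha .
\]
Consequently $\|J_tr_t-\varphi\|^2\to\|\varphi\|^2-\alpha$, and in particular $\alpha\le\|\varphi\|^2$.

By Lemma~\ref{lem:lower} there are $f_t\in\mathcal V_t$ with $J_tf_t\to\varphi'$ in norm. By Lemma~\ref{lem:upper}, $\langle f_t,r_t\rangle\to\langle\int\varphi'\,d\xi,e\rangle=\|\varphi'\|^2$. The Cauchy--Schwarz inequality then gives $\alpha\ge\|\varphi'\|^2$.

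Now sum over an orthonormal basis of vectors $e$. With $M(k)=\int\Tr Q(k,\xi)\,d\xi$, the analogous $M'(k)$, and norms in $L^2(d\xi)$, we get
\begin{gather}
M'(k)\le\liminf\|\sigma_t(k,\cdot)\|^2\le\limsup\|\sigma_t(k,\cdot)\|^2\le M(k),\label{eq:sand}\\
\limsup\|\sigma_t(k,\cdot)-Q(k,\cdot)\|^2\le M(k)-M'(k).\label{eq:diff}
\end{gather}
The norms $\|\sigma_t(k,\cdot)\|$ are uniformly bounded. So Fatou's lemma, \eqref{eq:mass} and \eqref{eq:sand} give
\[
\int M'\,d\mu\le d\,|\Delta|\le\int M\,d\mu .
\]
This holds for every pair $\Delta'\subset\operatorname{int}\Delta$. Applying the left inequality to $\Delta$ and slightly larger bodies, we conclude that $\int M\,d\mu=d\,|\Delta|$ for every convex body. This is the last assertion of the theorem.

In particular $M$ is integrable, and we may integrate \eqref{eq:diff}. Along our sequence,
\[
\limsup\iint\|\sigma_t-Q\|^2\,d\mu\,d\xi\le d\,(|\Delta|-|\Delta'|).
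\]
Every sequence $t\to\infty$ has a subsequence of the kind we fixed, so this bound holds as $t\to\infty$ without restriction. Letting $\Delta'$ increase to $\Delta$ proves \eqref{eq:main}.
\end{proof}

\subsection{Proof of Corollary \ref{cor}}
\begin{proof}
(a) The expectation of the sum is $\iint\phi(\lfloor t\xi\rfloor/t)\|\sigma_t\|^2\,d\mu\,d\xi$. It tends to $\iint\phi\Tr Q\,d\mu\,d\xi=\int\phi\varrho\,d\xi$. The process is determinantal with a projection kernel, so the variance is at most $t^{-2D}\|\phi\|_\infty^2\Tr P_t\to0$.

(b) For fixed $j\in\mathbb Z^D$ we have $\lfloor t\xi\rfloor+j=\lfloor t(\xi+j/t)\rfloor$. By the continuity of translations, $\sigma_t(k,\xi+j/t)\to Q(k,\xi)$ in $L^2$. Hence each entry of the kernel seen from $\lfloor t\xi\rfloor$ converges in $L^2(d\xi)$. The correlation functions are polynomials in these entries, which are bounded by $1$.

(c) Write $Z_{t,s}$ and $P_{t,s}$ for the objects attached to $sA$. Then $Z_{t,0}=1$, and differentiating the Gram determinant gives $\partial_s\log Z_{t,s}=2t\Re\Tr(AP_{t,s})$. For $s>0$, Theorem~\ref{thm:main} applied to $sA$ yields
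\[
t^{-D}\Tr(AP_{t,s})=\iint\Tr(\sigma_t^*A\sigma_t)\,d\mu\,d\xi\to\iint\Tr(QAQ)\,d\mu\,d\xi=\int_\Gamma m\,\lambda\,|K_s|\,d\mu .
\]
In the last step we used that the space \eqref{eq:Q} is invariant under $A(e^{ik})$. The left-hand side is bounded uniformly in $s$ and $t$, so we can integrate over $s$.
\end{proof}

\section{Proofs of the one-dimensional results}\label{sec:wall}

\subsection{A factorization up to a fixed polynomial}
We would like to split off from $e^{t\lambda}$ the holomorphic function on $\Sigma_+$ with modulus $e^{tu}$. This function is multivalued. The next lemma removes its monodromy at a cost that stays bounded as $t\to\infty$.

\begin{lemma}\label{lem:chi}
There are holomorphic functions $\chi_t$ on $\Sigma_+$, each bounded and bounded away from zero, with the following properties.
\begin{enumerate}
\item[\rm(a)] $\chi_t$ extends analytically to $\Gamma$, and $C^{-1}\le|e^{t\lambda}/\chi_t|\le C$ there.
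\item[\rm(b)] On each compact arc of $\Gamma$ we have $e^{t\lambda}/\chi_t=e^{it\vartheta(k)}\beta_t(k)$, where $\vartheta$ is real, $\vartheta'=v$, and each derivative of $\beta_t^{\pm1}$ is bounded uniformly in $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $r$ close to $1$, the part of $\Sigma_+$ over $r<|z|<1$ is an unbranched cover, hence a union of annuli. Extending these over $r<|z|<2$, we embed $\Sigma_+$ as a relatively compact set in an open Riemann surface $\Sigma'$ with the same homology. Let $\gamma_1,\dots,\gamma_J$ be a basis of $H_1(\Sigma_+,\mathbb Z)$. On an open Riemann surface the periods of a holomorphic differential can be prescribed freely (Behnke--Stein, see \cite[\S28]{For}). Choose $\omega_j$ on $\Sigma'$ with period $2\pi i$ along $\gamma_j$ and period $0$ along the other basis cycles.

The holomorphic differential $2\partial u$ has imaginary periods $2\pi i\alpha_j$. With $\{\cdot\}$ denoting the fractional part, put
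\[
\chi_t=\exp\int\Big(2t\,\partial u-\sum_j\{t\alpha_j\}\,\omega_j\Big).
\]
All periods of the integrand lie in $2\pi i\mathbb Z$, so $\chi_t$ is single-valued. The functions $\Re\int\omega_j$ are single-valued and bounded on $\Sigma_+$. We choose the constants of integration so that $\log|\chi_t|=tu-\sum_j\{t\alpha_j\}\Re\int\omega_j$, which gives (a).

Near an arc of $\Gamma$, let $\vartheta$ be a harmonic conjugate of $g$. Up to a constant of modulus one,
\[
e^{t\lambda}/\chi_t=\exp\Big(t(g+i\vartheta)+\sum_j\{t\alpha_j\}\int\omega_j\Big).
\]
On the arc we have $g=0$, and $\partial_k\vartheta=\partial_yg=v$ by the Cauchy--Riemann equations. This is (b).
\end{proof}

Put $q(z)=z^L\delta(z)^d$ and
\[
B_t^\pm(z)=q(z)\sum_{p\text{ over }z}\chi_t(p)^{\pm1}e^{\pm t(A(z)-\lambda)}\Pi(p).
\]
By \eqref{eq:Pi} we can fix the integer $L$, independently of $t$, so that $B_t^\pm$ are bounded in the unit disc. Their singularities are then removable, and $B_t^\pm H^2\subset H^2$. On the unit circle,
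\begin{equation}\label{eq:B}
e^{tA}B_t^-=q\sum_p\frac{e^{t\lambda}}{\chi_t}\,\Pi,\qquad B_t^+e^{-tA}=q\sum_p\frac{\chi_t}{e^{t\lambda}}\,\Pi .
\end{equation}
By Lemma~\ref{lem:chi}(a), both functions in \eqref{eq:B} are bounded uniformly in $t$.

\subsection{Proof of Theorem \ref{thm:wall}}
\begin{proof}
Write $n=n_t$. Let $I\subset\Gamma$ be a compact arc, identified with its injective image in $\mathbb T$. Let $\phi$ be a smooth function on $\mathbb T$ supported in $I$, and let $e\in\mathbb C^d$. Below, $\lambda$, $\Pi$ and $\chi_t$ are evaluated on $I$.

Suppose first that $v<\xi$ on $I$. Put
\[
f=\phi\,\Pi e,\qquad s=z^nq^{-1}\chi_te^{-t\lambda}f .
\]
By \eqref{eq:B}, $e^{tA}B_t^-s=z^nf$. By Lemma~\ref{lem:chi}(b), the Fourier coefficient $s_j$ is an oscillatory integral with phase $(n-j)k-t\vartheta(k)$ and a uniformly smooth amplitude. For $j<0$ and $t$ large, the derivative of the phase is $n-j-tv\ge ct+|j|$, and the higher derivatives are $O(t)$. Integration by parts gives $|s_j|\le C/(t+|j|)$. Hence $\dist(s,H^2)\to0$. Since $e^{tA}B_t^-$ is uniformly bounded and maps $H^2$ into $e^{tA}H^2$, we obtain
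\begin{equation}\label{eq:full}
z^{-n}P_t^+z^nf\to f .
\end{equation}

Suppose next that $v>\xi$ on $I$. Put
\[
f=\phi\,\Pi^*e,\qquad s=z^n\,\overline{q^{-1}\chi_t^{-1}e^{t\lambda}}\;f .
\]
The phase of $s_j$ is the same as before. Now its derivative is at most $-ct-j$ for $j\ge0$, so the projection of $s$ onto $H^2$ tends to $0$. Let $F\in e^{tA}H^2$ have norm one. Then $S=B_t^+e^{-tA}F$ lies in $H^2$ and $\|S\|\le C$. By \eqref{eq:B} we have $\langle F,z^nf\rangle=\langle S,s\rangle$, which tends to $0$ uniformly in $F$. Thus
\begin{equation}\label{eq:empty}
z^{-n}P_t^+z^nf\to0 .
\end{equation}

The points of $\mathbb T$ where $\delta\ne0$ and $v\ne\xi$ on all sheets form an open set of full measure. At such a point the orthogonal complement of $\bigoplus_{v(p)<\xi}\ran\Pi(p)$ is $\bigoplus_{v(p)>\xi}\ran\Pi(p)^*$. So the functions in \eqref{eq:full} span a dense subspace of $\ran Q_+^\xi$, and those in \eqref{eq:empty} span a dense subspace of $\ker Q_+^\xi$. The theorem follows.
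\end{proof}

\subsection{Proof of Proposition \ref{prop:long}}
\begin{proof}
The involution $\iota(z,\lambda)=(1/\bar z,\bar\lambda)$ fixes $\Gamma$ pointwise, preserves $\Re\lambda$ and reverses $y$. Hence $\partial_y\Re\lambda=0$ and $v=-\partial_yu$ on $\Gamma$. Put
\[
G_0=g\quad\text{for }y\le0,\qquad G_0=\ell y+g\circ\iota\quad\text{for }y\ge0 .
\]
This function is continuous on $X$, harmonic off $\Gamma$ and zero on $\Gamma$. Its normal derivative jumps by $\ell-2v\ge0$ across $\Gamma$, so it is subharmonic. Moreover $G_0-\Re\lambda-h_\Delta$ is bounded. Thus $G_0\in\mathcal L$.

For $V\in\mathcal L$, the difference $V-G_0$ is subharmonic and bounded above on $X\setminus\Gamma$, and is at most $0$ on $\Gamma$. Since $\Sigma\setminus X$ is finite, the extended maximum principle gives $V\le G_0$. So $G=G_0$, and \eqref{eq:hp} gives $K=[v,\ell-v]$.

For $0<s\le1$ the same argument gives $K_s=[sv,\ell-sv]$. By Corollary~\ref{cor}(c),
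\[
\lim_{t\to\infty}\frac{\log Z_t}{t^2}=2\int_\Gamma m\lambda\,(\ell-v)\,d\mu=2\ell\int_{\mathbb T}\Tr A\,d\mu+\frac1\pi\int_\Gamma m\,u\,\partial_yu\,dk .
\]
The eigenvalues of an analytic Hermitian family are analytic in $k$ (Rellich's theorem), so $\Sigma$ is unbranched over $\mathbb T$ and $u$ is smooth up to the boundary of $\Sigma_+$. As $m$ is constant on each component, Green's formula gives \eqref{eq:energy}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:jacobi}}
\begin{proof}
The spectral curve has the form $z+z^{-1}=T(\lambda)$, where $T$ is a real polynomial of degree $d$ and $E=T^{-1}([-2,2])$. Thus $\lambda$ maps $\Sigma_+$ conformally onto $\overline{\mathbb C}\setminus E$.

As functions of $\lambda$, both $y$ and $g$ are harmonic on $\mathbb C\setminus E$, vanish on $E$, and are symmetric under conjugation. Their derivatives $2\partial_\lambda y$ and $2\partial_\lambda g$ therefore change sign across $E$, as $W$ does, and have at most inverse square root singularities at the endpoints. At infinity they equal $-d/\lambda+O(\lambda^{-2})$ and $1+O(\lambda^{-2})$. By Liouville's theorem,
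\[
2\partial_\lambda y=-d\,S_0/W,\qquad2\partial_\lambda g=S_1/W,
\]
with real monic polynomials of degrees $N$ and $N+1$. The integrals over the gaps vanish because $y$ and $g$ vanish on $E$.

A real polynomial $S$ for which $S/W$ has integral zero over every gap has a zero in every gap. It therefore vanishes identically if its degree is less than $N$. This shows that $S_0$ and $S_1$ are determined by the stated conditions, and that $S_0$ has exactly one zero in each gap. On $\Gamma$ we have $v=\partial g/\partial y=-S_1/(dS_0)$.

Fix $x\in E$. The polynomial $S_1+d\,v(x)S_0$ vanishes at $x$ and has a zero in every gap. So it equals $(\lambda-x)\widetilde S(\lambda)$, where $\widetilde S$ is monic of degree $N$ with one zero in each gap. Hence $\widetilde S/S_0>0$ on $E$. For $x'\in E$ with $x'>x$ we conclude that
\[
v(x')-v(x)=-\frac{(x'-x)\,\widetilde S(x')}{d\,S_0(x')}<0 . \qedhere
\]
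\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ADSV} N. Allegra, J. Dubail, J.-M. St\'ephan and J. Viti, Inhomogeneous field theory inside the arctic circle, J. Stat. Mech. (2016), 053108.
\bibitem{BBL} T. Bayraktar, T. Bloom and N. Levenberg, Pluripotential theory and convex bodies, Sb. Math. 209 (2018).
\bibitem{BT} E. Bedford and B.A. Taylor, The complex equilibrium measure of a symmetric convex set in $\mathbb R^n$, Trans. Amer. Math. Soc. 294 (1986).
\bibitem{BB} T. Berggren and A. Borodin, Geometry of the doubly periodic Aztec dimer model, Commun. Am. Math. Soc. 5 (2025).
\bibitem{BD} T. Berggren and M. Duits, Correlation functions for determinantal processes defined by infinite block Toeplitz minors, Adv. Math. 356 (2019).
\bibitem{Ber} R. Berman, Bergman kernels for weighted polynomials and weighted equilibrium measures of $\mathbb C^n$, Indiana Univ. Math. J. 58 (2009).
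\bibitem{BeBo} R. Berman and S. Boucksom, Growth of balls of holomorphic sections and energy at equilibrium, Invent. Math. 181 (2010).
\bibitem{BBW} R. Berman, S. Boucksom and D. Witt Nystr\"om, Fekete points and convergence towards equilibrium measures on complex manifolds, Acta Math. 207 (2011).
\bibitem{BS} S. Bocini and J.-M. St\'ephan, Non-probabilistic fermionic limit shapes, arXiv:2007.06621.
\bibitem{BOO} A. Borodin, A. Okounkov and G. Olshanski, Asymptotics of Plancherel measures for symmetric groups, J. Amer. Math. Soc. 13 (2000).
\bibitem{Dem} J.-P. Demailly, Analytic Methods in Algebraic Geometry, International Press, 2012.
\bibitem{DK} J.-P. Demailly and J. Koll\'ar, Semi-continuity of complex singularity exponents and K\"ahler--Einstein metrics on Fano orbifolds, Ann. Sci. \'Ecole Norm. Sup. 34 (2001).
\bibitem{Eis} V. Eisler, Domain-wall melting and entanglement in free-fermion chains with a band structure, arXiv:2507.03780.
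\bibitem{For} O. Forster, Lectures on Riemann Surfaces, Springer, 1981.
\bibitem{Hor} L. H\"ormander, Notions of Convexity, Birkh\"auser, 1994.
\bibitem{Hua} X. Huang, Polynomial spaces are locally Paley--Wiener: spectral geometry and sampling redundancy, arXiv:2611.25844.
\bibitem{JGA} C. Jordan, D.M. Gangardt and A.G. Abanov, Arctic curves and a gapped gas phase in a two-band free-fermion chain, arXiv:2609.21004.
\bibitem{KOS} R. Kenyon, A. Okounkov and S. Sheffield, Dimers and amoebae, Ann. of Math. 163 (2006).
\bibitem{KP} A.B.J. Kuijlaars and M. Piorkowski, Wiener--Hopf factorizations and matrix-valued orthogonal polynomials, arXiv preprint, 2024.
\bibitem{Lub} D.S. Lubinsky, Universality limits in the bulk for arbitrary measures on compact sets, J. Anal. Math. 106 (2008).
\bibitem{Ok} A. Okounkov, Infinite wedge and random partitions, Selecta Math. 7 (2001).
\bibitem{PGA} J.S. Pallister, D.M. Gangardt and A.G. Abanov, Limit shape phase transitions: a merger of arctic circles, arXiv:2203.05269.
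\bibitem{Ran} T. Ransford, Potential Theory in the Complex Plane, Cambridge University Press, 1995.
\bibitem{SS} R.D. Soares and M. Schir\`o, Non-unitary quantum many-body dynamics using the Faber polynomial method, arXiv:2406.10135.
\bibitem{Wal} H. Walsh, Interface fluctuations associated with split Fermi seas, arXiv:2311.02056.
\end{thebibliography}

\end{document}
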